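\documentclass{article}
\usepackage[T2A,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareTextSymbolDefault{\CYRD}{T2A}
\newcommand{\De}{\text{\CYRD}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cob}{\mathsf{Cob}_\ell}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title{A local formula for the $E(-1)$ differential\\ and the $A_\infty$-extension of Bar-Natan's category}
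\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $E(-1)$ spectral sequence on Khovanov homology and the $A_\infty$-extension of Bar-Natan's tangle invariant are both defined through matrix factorizations. We show that, over $\Z[1/6]$, both come from a single differential $d_1+d_3+d_5$ on the ordinary cube of resolutions. The term $d_3$ has a closed formula, and $d_5$ is given by a finite recursion on planar graphs with five edges. From this differential we build an $A_\infty$-extension of Bar-Natan's category and of his bracket for any number of ends, using only cobordisms, and we prove that they agree with those coming from matrix factorizations. This answers two questions of Mej\'ia-G\'omez away from the primes $2$ and $3$. The proof rests on a rigidity theorem for local deformations of Khovanov's differential.
\end{abstract}

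\section{Introduction}

Khovanov's differential is assembled from one map for each saddle in the cube of resolutions. This locality is what allows Bar-Natan \cite{bn} to assign to a tangle with $2k$ ends a complex $\br T$ over a cobordism category $\Cob(E^{2k}_*)$. After delooping, one obtains a complex $\De(T)$ over the algebra $\B(E^{2k}_*)$ of crossingless matchings.

Khovanov homology carries a further structure that has not been described in these terms. The $E(-1)$ spectral sequence, predicted in \cite{dgr} and constructed by Rasmussen \cite{ras}, arises from the matrix factorizations of Khovanov and Rozansky \cite{kr}. Ballinger \cite{bal} defines it integrally and uses it to bound the non-orientable slice genus. For 4-ended tangles, Kotelskiy, Watson and Zibrowius \cite{kwz} combine it with mirror symmetry to extend $\De(T)$ to a twisted complex $\De^\infty(T)$ over an $A_\infty$-algebra $\B^\infty_{ds}$. This extension is a key step in their proof of mutation invariance of reduced Khovanov homology.

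Mej\'ia-G\'omez \cite{mg} proves that $\De^\infty(T)$ is a tangle invariant. For any number of ends, he considers a dg-algebra $\mathcal A(E^{2k}_*,\partial\sigma)$ of matrix factorizations and an invariant multifactorization $\mathcal M(T)$. He expects the homology of the former to be $\B(E^{2k}_*)$, and asks two questions \cite[Questions 1.1 and 1.2]{mg}. Can the resulting $A_\infty$-extension of $\Cob(E^{2k}_*)$ be defined tractably by cobordisms? Can the extended invariant be defined as a bracket over it, without matrix factorizations?

We answer both questions over $\K=\Z[1/6]$. Consider the cube of resolutions for the Frobenius algebra $A=\K[c][x]/(x^2-c)$, with an odd variable $\theta_e$ for each crossing, and let $d_1$ be the usual differential. Take three saddles forming a connected cobordism. If a boundary circle $s$ meets them in the cyclic order $e,e',e''$, put $\varepsilon_s=\theta_e\theta_{e'}\theta_{e''}$; otherwise put $\varepsilon_s=0$. Let $x_s$ be the dot on $s$, and let $\mathsf T$ send $x\otimes\dots\otimes x$ to $1\otimes\dots\otimes1$ and all other basis elements to zero. Define
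\begin{equation}\label{eq:d3}
d_3=\begin{cases}
\displaystyle\frac12\sum_{s\text{ incoming}}\varepsilon_s\,\mathsf Tx_s-\frac12\sum_{s\text{ outgoing}}\varepsilon_s\,x_s\mathsf T&\text{in genus }0,\\[3ex]
\displaystyle\frac14\Big(\sum_{s\text{ outgoing}}\varepsilon_s-\sum_{s\text{ incoming}}\varepsilon_s\Big)\mathsf T&\text{in genus }1.
\end{cases}
\end{equation}

\begin{theorem*}
There is a unique operator $d_5$, given by a multiple of $\mathsf T$ on each connected genus $0$ configuration of five saddles, such that $d=d_1+d_3+d_5$ squares to zero. For every link diagram, the cube with differential $d$ is filtered homotopy equivalent to Ballinger's complex over $\K$. Every local differential, in the sense of Definition~\ref{def:local}, is conjugate to $d_1+td_3+t^2d_5$ for some $t\in\K$.
\end{theorem*}

Composition in $\B(E^{2k}_*)$ is a sequence of $k$ saddles. Applying $d$ to the saddles of an iterated composition produces higher operations.

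\begin{theorem*}
For every $k\geq2$, the differential $d$ defines an explicit minimal $A_\infty$-extension $\B^\infty$ of $\B(E^{2k}_*)\otimes\K$, and an explicit twisted complex $\br D^\infty$ over it for every tangle diagram $D$. The algebra $\B^\infty$ is quasi-isomorphic to $\mathcal A(E^{2k}_*,\partial\sigma)\otimes\K$, and $\br D^\infty$ corresponds to $\mathcal M(D)$. In particular, $H(\mathcal A(E^{2k}_*,\partial\sigma))\otimes\K\cong\B(E^{2k}_*)\otimes\K$ as algebras.
\end{theorem*}

\begin{corollary*}
The extended bracket $\br D^\infty$ is a tangle invariant up to 1-homotopy equivalence. For 4-ended tangles, it recovers $\De^\infty(T)$ over every field of characteristic different from $2$ and $3$.
\end{corollary*}

The proof never evaluates a homological perturbation series. We show that the transfer from matrix factorizations can be made compatible with disjoint unions, after which the quantum grading leaves room for only three terms. The equation $d^2=0$ determines these up to one constant, which we read off from the trefoil.

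Our locality conditions are the extension and disconnected rules of Szab\'o \cite{sz}. In characteristic $2$ and in other degrees, such rules also govern the differentials of \cite{sss}, whose uniqueness is studied in \cite{paul}. The homology of the factorizations of circles and the maps induced by saddles are known from \cite{kr,bal}, and Ballinger also computes the morphism spaces between matchings additively. We reprove what we need of this.

The formula does not reduce modulo $2$ or $3$, and the questions of \cite{mg} remain open in those characteristics. It also suggests a geometric question. The degrees in Lemma~\ref{lem:degree} match those of Witten's 3-spin class \cite{ppz} on the $(r-1)$-dimensional family of surfaces obtained by varying the heights of $r$ saddles.

\begin{question}
Are $d_3$ and $d_5$ the integrals, over these families, of cochains representing the 3-spin class?
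\end{question}

\noindent\textbf{Structure of this paper.} Section~\ref{sec:local} introduces local differentials and Section~\ref{sec:rigid} classifies them. In Section~\ref{sec:mf} we extract one from matrix factorizations, which completes the proof of the first theorem. Section~\ref{sec:ext} defines $\B^\infty$ and $\br D^\infty$. The final Section~\ref{sec:comp} compares them with the constructions of \cite{kwz,mg}.

\section{Configurations and local differentials}\label{sec:local}

Let $\Lambda=\K[c]$, with $q(c)=-4$. The algebra $A=\Lambda[x]/(x^2-c)$ has multiplication $m$ and comultiplication
\[
\Delta(1)=1\otimes x+x\otimes1,\qquad \Delta(x)=x\otimes x+c\,1\otimes1.
\]
We set $q(1)=1$ and $q(x)=-1$, so that $m$ and $\Delta$ have degree $-1$.

\begin{definition}
A \emph{marked curve} $C$ is a closed oriented 1-manifold with finitely many marks, at least one on each circle. Equivalently, it is a finite set with a permutation $\pi$. There are two kinds of \emph{moves} on $C$.
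\begin{itemize}
\item An \emph{arc} is a pair $\{y,y'\}$ of marks. It acts by oriented surgery, replacing $\pi$ by $\pi\circ(y\,y')$.
\item An \emph{erasure} is a single mark. It acts by forgetting that mark.
\end{itemize}
A \emph{configuration} $\Gamma=(C,E)$ is a marked curve with a set $E$ of disjoint moves, such that each circle has a mark that is not erased. We write $C_U$ for the result of the moves in $U\subseteq E$. The \emph{minors} of $\Gamma$ are the configurations $(C_U,V\setminus U)$ for $U\subseteq V\subseteq E$.
\end{definition}

A link diagram gives a configuration: take the 0-resolution, oriented as the boundary of the shaded regions of a checkerboard coloring, with one arc for each crossing.

A configuration is \emph{connected} if its circles and arcs form a connected graph. This is a ribbon graph, so we call the circles of $C$ \emph{vertices} and those of $C_E$ \emph{faces}. If there are $r$ arcs, the total number of vertices and faces is $r+2-2g$, where $g$ is the genus of the surgery cobordism. The \emph{word} of a vertex or face is the cyclic sequence of arcs met along it.

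Let $A(C)$ be the tensor product over $\Lambda$ of one copy of $A$ for each circle. The \emph{cube} of $\Gamma$ is $A(\Gamma)=\bigoplus_U\theta_UA(C_U)$, where $\theta_U$ is the product of anticommuting variables $\theta_e$, $e\in U$. An \emph{operator} $P$ assigns to each configuration an element
\[
P_\Gamma\in\theta_E\Hom_\Lambda(A(C),A(C_E)).
\]
It acts on $A(\Gamma)$ by the sum of its values on all minors. We call $P$ \emph{additive} if it acts on $A(\Gamma\sqcup\Gamma')$ as $P\otimes1+1\otimes P$, and \emph{multiplicative} if it is even and acts as $P\otimes P$. In both cases, $P$ is determined by its values on connected configurations.

An operator is \emph{natural} if it is invariant under isomorphisms of configurations. We also need \emph{ordered} operators. These may depend on a total order of the marks, and are invariant only under order-preserving isomorphisms.

\begin{definition}\label{def:local}
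A \emph{local differential} is an odd, additive, ordered operator $\mu$ such that:
\begin{itemize}
\item $\mu^2=0$;
\item on a single move $e$, it is $\theta_em$, $\theta_e\Delta$ or $\theta_e\id$, as appropriate; we denote this part by $d_1$;
\item on $n$ moves, of which $r$ are arcs, it has $q$-degree $3(n-1)-r$.
\end{itemize}
\end{definition}

After the usual shifts in the cube, the last condition is the degree condition for the multifactorizations of \cite{bal,mg}.

We index matrix coefficients by labels. A vertex is labeled by its input, $1$ or $x$. A face is labeled by the \emph{dual} of its output, so by $1$ if the output is $x$ and by $x$ if the output is $1$. Circles labeled $1$ are \emph{special}, and the others are \emph{ordinary}.

\begin{lemma}\label{lem:degree}
On connected configurations with more than one move, the nonzero coefficients of a local differential lie in $\K$ and are of the following types:
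\begin{enumerate}
\item three arcs, genus $0$, one special circle;
\item three arcs, genus $1$, no special circle;
\item five arcs, genus $0$, no special circle;
\item two arcs and one erasure, genus $0$, no special circle.
\end{enumerate}
\end{lemma}

\begin{proof}
A coefficient $c^i$ with $j$ special circles has degree $r+2-2g-2j-4i$. Equating this with $3(n-1)-r$ gives
\[
r+3(n-r)+2g+2j+4i=5.
\]
The list contains all solutions with $n>1$ odd.
\end{proof}

\begin{definition}
Let $s$ be a vertex or face of a connected configuration of three arcs. Merge cyclically consecutive equal letters in its word. If the result is $(e\,e'\,e'')$, set $\varepsilon_s=\theta_e\theta_{e'}\theta_{e''}$, and otherwise set $\varepsilon_s=0$. The natural additive operator $d_3$ is defined on these configurations by \eqref{eq:d3}, and is zero on all other connected configurations.
\end{definition}

In genus $0$, the coefficient of $d_3$ is thus $\frac12\varepsilon_s$ for a special vertex $s$, and $-\frac12\varepsilon_s$ for a special face. In genus $1$, only two graphs contribute. The graph with two vertices, both with word $(123)$, has coefficient $-\frac12\theta_{123}$, and its dual has coefficient $\frac12\theta_{123}$. Here $\theta_{123}=\theta_1\theta_2\theta_3$.

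\section{Rigidity}\label{sec:rigid}

Let $\Phi$ assign a scalar multiple of $\theta_E\mathsf T$ to each ordered connected genus $0$ configuration of two arcs. It defines a multiplicative operator which is the identity on a circle without moves, is $\Phi$ on these configurations, and vanishes on all other connected ones. Conjugation by this operator preserves local differentials, and changes the part with three moves by $d_1\Phi-\Phi d_1$. We call this a \emph{gauge transformation}.

\begin{proposition}\label{prop:rigid}
Every local differential can be brought by gauge transformations to the form $d_1+td_3+\lambda$, where $t\in\K$ and $\lambda$ is natural and of type 3. The operator $\lambda$ is determined by $t$.
\end{proposition}

\subsection{The cocycle equation}

A \emph{leaf} is a univalent vertex, and a \emph{pendant} is an arc ending at a leaf. A \emph{curl} is a loop bounding a monogon. For an arc $e$ of a labeled connected graph $\Gamma$, define $\Gamma/e$ as follows, computing with labels modulo $c$.
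\begin{itemize}
\item If $e$ is not a loop, contract it and multiply the labels of its ends.
\item If $e$ is a curl, remove it and multiply the label of its vertex by that of the monogon.
\item If $e$ is a non-separating loop, split its vertex along $e$ and apply $\Delta$ to the label.
\item Otherwise, $\Gamma/e=0$.
\end{itemize}
Define $\Gamma\setminus e$ by the same rules in the dual graph $(C_E,E)$. For example, deleting a pendant multiplies the label of its face by that of its leaf. If $\varphi$ is odd and additive, then modulo $c$,
\begin{equation}\label{eq:test}
(\varphi d_1+d_1\varphi)(\Gamma)=\sum_e\big(\varphi(\Gamma/e)-\varphi(\Gamma\setminus e)\big)\theta_e.
\end{equation}
The two terms come from performing $e$ first and last. To \emph{test} a labeled graph means to evaluate $\mu^2=0$ on it. Circles are ordinary unless stated otherwise. Since $x^2=0$ modulo $c$, most terms in a test vanish.

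\subsection{Three arcs}

Let $\mu$ be a local differential, with parts $\varphi$ on three arcs and $\lambda$ on five arcs. The expression \eqref{eq:test} vanishes on every graph with four arcs. It also vanishes for the operator $\varphi^*$ that evaluates $\varphi$ on the dual labeled graph.

\emph{Step 1: erasures.} On two arcs and two erasures, $\mu^2=0$ says that the sum of the type 4 coefficients along two successive erasures does not depend on their order. For a configuration of two arcs, let $\Phi$ be the sum of these coefficients along any sequence erasing all the marks that are not on arcs. The gauge transformation $\pm\Phi$ removes all terms of type 4. Now $\mu^2=0$ on three or five arcs and one erasure says that $\varphi$ and $\lambda$ do not depend on marks away from the arcs. We ignore such marks from now on.

\emph{Step 2: leaves.} Attach a path of length two, with both new vertices special, to a genus $0$ graph with two arcs. In this test the two terms of the outer arc cancel, and the only other term is the contraction of the inner arc. Hence $\varphi$ vanishes when the special circle is a leaf, and dually when it is a monogon.

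\emph{Step 3: the order.} Realize orders by \emph{numberings} of the marks with distinct rational numbers. Fix a genus $0$ graph with directed arcs $1,2$. Suppose that numberings $\ell,\ell'$ agree on one arc and use disjoint numbers on the other. Subdivide the latter by a special vertex, and number its first half by $\ell$ and its second half, called $3$, by $\ell'$. Write $\beta(\ell,\ell')\theta_{123}$ for the value of $\varphi$.

The test with two special subdivision points on one arc gives
\[
\beta(\ell,\ell')+\beta(\ell',\ell'')=\beta(\ell,\ell'').
\]
The test with one on each arc says that $\beta$ sums to zero around the corresponding square of numberings. Any closed path of numberings can be contracted through such triangles and squares, by moving first one arc and then the other to unused numbers. Therefore $\beta(\ell,\ell')=p(\ell')-p(\ell)$ for some function $p$.

The difference $p(\ell')-p(\ell)$ depends only on the order type of the pair. Take three numberings of the same order type, each lying entirely below the next. Their three differences are equal, and one is the sum of the other two, so they vanish. It follows that $p(\ell)$ depends only on the order type of $\ell$. Normalize $p$ to have sum zero over the $24$ order types. It is then canonical, and the gauge transformation $\Phi=-p\,\theta_{12}$ makes $\varphi$ vanish on special bivalent vertices.

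Next, subdivide an arc of any labeled graph of type 1 or 2 by a special vertex. Only the contractions of the two halves contribute to this test, because in every other term the new vertex is still special and has valence at most two. So $\varphi$ is unchanged by renumbering an arc, and is natural. Then $\varphi^*$ is natural too, so its function $\beta$ is constant for each arc, and zero by the triangle relation. Thus $\varphi$ also vanishes on special bigons.

\emph{Step 4: curls.} A \emph{lollipop} is a vertex with word $(122)$, where $1$ is not a loop. Attach a special lollipop to a graph with a single arc $0$. Write the value of $\varphi$ as $u\theta_{012}$ if $0$ is not a loop, and as $u'\theta_{012}$ if it is. Testing an ordinary vertex with two special lollipops attached gives $2(u-u')=0$. A natural gauge transformation supported on the graph with one pendant and one curl changes $u$ arbitrarily, so we may assume $u=u'=0$.

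Now insert a pendant inside the curl of such a special lollipop, and make the face containing it special. In this test, only the contraction of $1$ can contribute. So $\varphi$ also vanishes on the duals of special lollipops. Altogether,
\begin{equation}\label{eq:small}
\varphi\text{ vanishes whenever the special circle meets at most two arcs.}
\end{equation}
Finally, attach a special lollipop to any labeled graph with two arcs. By \eqref{eq:small}, this test says that $\varphi$ is unchanged when a curl with ordinary monogon is replaced by a pendant with ordinary leaf.

\emph{Step 5: the remaining coefficients.} We describe graphs by the words of their vertices. An arc appearing only once is a pendant, and a dot marks a special vertex. After replacing curls by pendants, and up to duality, the graphs that remain are
\[
\begin{array}{llllll}
\text{genus }0:&(123)^\bullet,&(123)^\bullet(12),&(123)^\bullet(321),&(1323)^\bullet;\\
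\text{genus }1:&(12323),&(123)(123),&(1323)(12).
\end{array}
\]
The last graph in each row has an automorphism exchanging $1$ and $2$, so its coefficient vanishes. For the same reason, so does that of a path with special face. Write the other coefficients as multiples of $\theta_{123}$, by $\kappa,\kappa',\kappa''$ in the first row and $\gamma,\gamma'$ in the second. Stars denote the same constants for $\varphi^*$. We use five tests in order, listing the terms not already known to vanish.
\begin{enumerate}
\item $(123)^\bullet(34)$, with special face. The terms $\Gamma/3$ and $\Gamma\setminus4$ give $\kappa^*\theta_{1243}-\kappa\theta_{1234}$. So $\kappa^*=-\kappa$.
\item $(132434)^\bullet$. The terms $\Gamma/1$, $\Gamma/2$, $\Gamma/4$ and $\Gamma\setminus3$ give
\[
\gamma\theta_{2431}+\gamma\theta_{1342}+\kappa\theta_{1324}-\kappa\theta_{1243}=2\gamma\theta_{1234}.
\]
So $\gamma=0$.
\item $(123)^\bullet(1424)$. The terms $\Gamma/4$ and $\Gamma\setminus4$ give $\kappa'=\kappa$.
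\item $(341)^\bullet(12)(23)$, with the face $(321)$ special. The terms $\Gamma/4$ and $\Gamma\setminus2$ give $\kappa''^*\theta_{3214}-\kappa\theta_{3412}$. So $\kappa''^*=-\kappa$.
\item $(4123)^\bullet(123)$. The terms $\Gamma/4$ and $\Gamma\setminus i$ for $i\le3$ give $\gamma'\theta_{1234}-\kappa(\theta_{4231}+\theta_{4132}+\theta_{4123})$. So $\gamma'=-\kappa$.
\end{enumerate}
Applying the same tests to $\varphi^*$ determines the remaining constants. We conclude that $\varphi=td_3$ with $t=2\kappa$.

\subsection{Five arcs}\label{sec:five}

Let $\Gamma'$ have six arcs, genus $0$ and one special circle $s$, which is a vertex but not a leaf. Testing $\Gamma'$ gives
\begin{equation}\label{eq:five}
\sum_{e\text{ at }s}\lambda(\Gamma'/e)\,\theta_e=-t^2\,d_3^2(\Gamma').
\end{equation}
If $s$ is bivalent, the right-hand side vanishes by \eqref{eq:small}. So $\lambda$ is unchanged by renumbering an arc, and is natural. We now compute $\lambda(\Gamma)$ for every planar graph $\Gamma$ with five arcs.

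\emph{Trees with two consecutive pendants at a vertex.} Move the two pendants onto a new special vertex, joined to the old one by a new arc. In \eqref{eq:five} the contractions of the two pendants cancel, and the remaining term is $\lambda(\Gamma)$.

\emph{Other trees.} Let $Y_{ijl}$ be the tree with three legs of lengths $i,j,l$. The only trees left are $Y_{122}$ and the path. Testing $Y_{222}$ with special center gives three equal terms, whence $\lambda(Y_{122})=\pm\frac1{12}t^2\theta_E$. Testing $Y_{123}$ with special center then expresses the value on the path through those on $Y_{113}$ and $Y_{122}$.

\emph{Graphs with a cycle.} Among the closed disks in the sphere bounded by simple cycles, choose one containing the fewest arcs. Split a vertex on its boundary into two vertices joined by a new arc $e$. One of them, $s$, is special and receives all the ends of arcs that lie in the closed disk. Then $\Gamma'/e=\Gamma$. Every other term of \eqref{eq:five} either removes a curl, which lowers the number of faces, or contracts an arc of the disk, which keeps the number of faces and leaves a disk with fewer arcs. This determines $\lambda(\Gamma)$ by induction, and completes the proof of Proposition~\ref{prop:rigid}.\qed

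\section{Matrix factorizations}\label{sec:mf}

We follow the terminology of \cite{mg}. The Koszul factorization $K(a,b)$ has basis $1,\vartheta$ and differential $\vartheta\mapsto a$, $1\mapsto b\vartheta$. The parity shift is $\hslash$. A \emph{multifactorization} is a factorization filtered by a bounded homological degree $h$, and all maps are homogeneous for $q-3h$. An \emph{$n$-homotopy equivalence} consists of filtered maps that are inverse up to homotopies lowering $h$ by at most $n$.

\begin{lemma}\label{lem:quot}
Let $N$ be a factorization over a ring $R'$, let $L_1,\dots,L_r$ be a regular sequence in $R'$, and let $\widehat N=\bigotimes_iK(L_i,w_i)\otimes N$. Let $Y$ be a factorization with the same potential as $\widehat N$ over a subring $P\subseteq R'$. Then the projection $\widehat N\to N/(L_1,\dots,L_r)N$ induces a quasi-isomorphism on $\Hom_P(Y,-)$.
\end{lemma}

\begin{proof}
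Grade the kernel by the number of Koszul generators. The part of the differential lowering this grading is the Koszul differential of the $L_i$, which is exact on the kernel. As $Y$ is free and the grading is bounded, $\Hom_P(Y,\ker)$ is acyclic.
\end{proof}

Consequently, two factorizations that are free over $P$ and project in this way onto the same module are homotopy equivalent. For multifactorizations, the lemma holds at every filtration level and yields a 0-homotopy equivalence.

\subsection{The complex of a configuration}

Let $\mathsf w(x)=x^3/3-cx$. Assign a variable to each segment between marks. To a mark with incoming variable $y$ and outgoing variable $z$, assign
\[
I(y,z)=K\Big(z-y,\ \frac{\mathsf w(z)-\mathsf w(y)}{z-y}\Big),
\]
as in \cite{kr}. For a marked curve $C$, let $M(C)$ be the tensor product over all marks, shifted by $\hslash$ once for each circle. This is a complex of free $\Lambda$-modules, with differential $Q$ of $q$-degree $-3$.

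Erasing a mark defines a projection as in Lemma~\ref{lem:quot}, hence a homotopy equivalence. A circle with one mark gives $\hslash K(0,x^2-c)$. So $M(C)\simeq A(C)$, with homology in even parity, and each segment variable acts as the dot on its circle. Fix such an identification for each ordered circle.

Near an arc, let the strands run from $y_1$ to $y_0$ and from $y_3$ to $y_2$, using the order to tell them apart. Put
\[
a=y_0-y_1,\qquad b=y_0-y_3,\qquad z=y_1+y_3,\qquad L=y_0-y_1+y_2-y_3.
\]
Then $\sum(-1)^i\mathsf w(y_i)=abz+L(w-c)$ for a quadratic form $w$ in the $y_i$. Let $N$ have basis $1,\vartheta,1',\vartheta'$ and differential
\begin{equation}\label{eq:crossing}
1\mapsto z(b\vartheta+\vartheta'),\qquad\vartheta\mapsto a+1',\qquad1'\mapsto-az\vartheta',\qquad\vartheta'\mapsto-b1'.
\end{equation}
It is the cone of a saddle map $K(a,bz)\to K(-b,-az)$. Modulo $L$, and up to shifts and signs of basis elements, it is the multifactorization of a crossing in \cite{bal}.

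By the row operations of \cite[Lemma 4.5]{mg}, $K(L,w-c)\otimes K(a,bz)$ is isomorphic to $I(y_1,y_0)\otimes I(y_3,y_2)$, and similarly for the other resolution. So $K(L,w-c)\otimes N$ is the cone of a map of degree $-1$,
\[
I(y_1,y_0)\otimes I(y_3,y_2)\longrightarrow I(y_3,y_0)\otimes I(y_1,y_2).
\]
On the homology of a marked curve, this map is linear in all segment variables. By its degree, it is a scalar multiple of $m$ or $\Delta$. Its composite with the reverse saddle is $\pm z$, and $m\Delta=2x$, so the scalar is a unit.

After rescaling by units, every move $e$ thus defines an even chain map $S_e$ which acts only on the circles it meets and induces exactly $m$, $\Delta$ or $\id$. For disjoint moves, $S_eS_{e'}$ and $S_{e'}S_e$ agree up to a unit, since the moves act on different factors. They agree on homology, where they are nonzero, so they are equal. We obtain complexes
\[
M(\Gamma)=\bigoplus_U\theta_UM(C_U),\qquad\dd=Q+\sum_e\theta_eS_e,
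\]
with $M(\Gamma\sqcup\Gamma')=M(\Gamma)\otimes_\Lambda M(\Gamma')$.

\begin{lemma}\label{lem:closed}
Let $\Gamma$ come from a link diagram, made connected by auxiliary arcs whose ends we regard as marks. Up to shifts, there is a filtered chain map from $M(\Gamma)$ to Ballinger's complex over $\K$ which is linear in the segment variables and is a quasi-isomorphism at each resolution.
\end{lemma}

\begin{proof}
Up to rescaling each resolution by a unit, $M(\Gamma)=\bigotimes_{i=1}^rK(L_i,w_i-c)\otimes N_i$, where $N_i$ is replaced by $K(a_i,b_iz_i)$ at an auxiliary arc. By connectedness, the only relation among the $L_i$ is $\sum L_i=0$. Row operations turn the last Koszul factor into $K(0,w_r-c)$, which is a shift of $K(w_r-c,0)$. Apply Lemma~\ref{lem:quot} to $L_1,\dots,L_{r-1},w_r-c$. The quotient is $\bigotimes N_i$ over the edge ring, which is Ballinger's complex.
\end{proof}

\subsection{Multiplicative transfer}

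The following is Kadeishvili's inductive construction of minimal models \cite{kad}, carried out on connected configurations.

\begin{proposition}\label{prop:transfer}
There are a local differential $\mu$ and an ordered multiplicative operator $\iota:A(\Gamma)\to M(\Gamma)$ such that $\dd\iota=\iota\mu$. On $n$ moves, of which $r$ are arcs, $\iota$ has $q$-degree $3n-r$. Its part $\iota_0$ without moves induces the chosen identification on homology.
\end{proposition}

\begin{proof}
Choose $\iota_0$ on circles. Suppose that $\mu$ and $\iota$ are defined on connected configurations with fewer than $n$ moves, and satisfy $\mu^2=0$ and $\dd\iota=\iota\mu$ there. These equations then hold on disjoint unions as well.

Let $\Gamma$ be connected with $n$ moves, and provisionally set $\mu_\Gamma=0$ and $\iota_\Gamma=0$. The odd operator $O=\dd\iota-\iota\mu$ vanishes on all proper minors. The identity $\dd O+O\mu=-\iota\mu^2$ therefore reads
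\[
QO_\Gamma=-\iota_0(\mu^2)_\Gamma.
\]
Since $\iota_0$ is injective on homology, both sides vanish. Let $\mu_\Gamma$ be the homology class of $O_\Gamma$, and choose a homogeneous $\iota_\Gamma$ with $Q\iota_\Gamma=\iota_0\mu_\Gamma-O_\Gamma$. Both equations now hold on $\Gamma$. The degrees follow by induction. For $n$ even, $\mu_\Gamma=0$ because the homology is even. Ordered configurations have no automorphisms, so these choices can be made once for each isomorphism class.
\end{proof}

By Proposition~\ref{prop:rigid}, after composing $\iota$ with gauge transformations, we may assume that $\mu=d_1+td_3+\lambda$.

\begin{lemma}\label{lem:trefoil}
We have $t=\pm1$.
\end{lemma}

\begin{proof}
Take the graph $(123)(321)$, which comes from the trefoil. Lemma~\ref{lem:closed} replaces its complex by $N_1\otimes N_2\otimes N_3$ over $\K[u_1,u_2,u_3,b]$. The segment variables are $u_i$ on one vertex and $u_i-b$ on the other, and
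\[
a_i=u_i-u_{i+1},\qquad b_i=b,\qquad z_i=u_i+u_{i+1}-b.
\]
Put $\tau_i=\vartheta_i'+b\vartheta_i$. In the $i$-th factor, \eqref{eq:crossing} gives $1\mapsto z_i\tau_i$ and $\tau_i\mapsto a_ib$. Consider the cycles
\[
\omega=\vartheta_1+\vartheta_2+\vartheta_3+b\vartheta_1\vartheta_2\vartheta_3,\qquad
\omega'=1'\vartheta_2'\vartheta_3'-\vartheta_1'1'\vartheta_3'+\vartheta_1'\vartheta_2'1'
\]
in the first and last resolutions. Both lie in the top degree of homology. In the last resolution, the coefficient of $1'\vartheta'_2\vartheta'_3$ identifies the homology with $\K[u_1,u_2,u_3]/(u_i^2-u_j^2)$. Hence the three saddles send $[\omega]$ to $\pm(u_2+u_3)(u_3+u_1)[\omega']$. This polynomial is $(\Delta\otimes1)\Delta m(1\otimes1)$. Up to a common unit, we thus have $[\omega]=1\otimes1$ and $[\omega']=\pm1\otimes1\otimes1$.

Using $\sum a_i=0$ and $z_i-z_{i+1}=-a_{i+2}$, we find
\[
\dd\Big(\frac{\tau_1\tau_2\tau_3-\vartheta_1'\vartheta_2'\vartheta_3'}{b}+\tau_1+\tau_2+\tau_3\Big)=\omega'.
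\]
The component of this chain in the first resolution is $b\omega$. So the third differential of the spectral sequence sends $x\otimes1-1\otimes x$ to $\pm1\otimes1\otimes1$. The two vertices have opposite words, so $td_3$ sends the same element to $\pm t\,1\otimes1\otimes1$. The image of $d_1$ is zero in this degree, and the lemma follows.
\end{proof}

Reversing the orientation of all circles changes the sign of $d_3$. After replacing $I(y,z)$ by $I(z,y)$ throughout if necessary, we may therefore assume $t=1$. For diagrams, this exchanges the two checkerboard colorings. Their factorizations are identified by negating all edge variables and $G$ \cite[Remark 4.10]{mg}, so the choice is immaterial.

We set $d_5=\lambda$ and $d=d_1+d_3+d_5$. Then $d^2=0$, and $d_5$ is computed by the recursion in Subsection~\ref{sec:five}. Proposition~\ref{prop:transfer} and Lemma~\ref{lem:closed} give a filtered map from the cube to Ballinger's complex. At each resolution it is a quasi-isomorphism of complexes of free $\K$-modules, so it is a filtered homotopy equivalence. Together with Proposition~\ref{prop:rigid}, this proves the first theorem of the introduction.

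\section{The extended Bar-Natan category}\label{sec:ext}

The constructions of this section use only the differential $d$. Our $A_\infty$-categories are $\Z/2$-graded, as is $\mathcal A(E^{2k}_*,\partial\sigma)$, and follow the sign conventions of \cite{seidel,mg}. They are \emph{$q$-filtered}, meaning that $q(\mu_n)=3(n-2)$.

\subsection{Splicing}

A \emph{grid complex} consists of modules $X_p$, indexed by $p\in\prod_i\{0,\dots,k_i\}$, and an odd operator $\nabla=\sum_J\theta_J\nabla_J$ with $\nabla^2=0$. Here there is one exterior variable $\theta_i$ for each direction, and $\nabla_J$ raises $p_i$ by one for each $i\in J$. A map of grid complexes is an even operator $F$ of the same form with $\nabla F=F\nabla$.

\begin{definition}
Write $\nabla=\nabla'+\theta_if$ and $F=F'+\theta_iH$, separating the terms that contain $\theta_i$. \emph{Splicing} in direction $i$ keeps only the modules with $p_i\in\{0,k_i\}$, and replaces $\nabla$ and $F$ by
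\[
\nabla'+\theta_if^{k_i},\qquad F'+\theta_i\sum_{j+j'=k_i-1}f^jHf^{j'}.
\]
\end{definition}

Since $f$ commutes with $\nabla'$, the result is a grid complex. Since $fF'-F'f=\nabla'H+H\nabla'$, a telescoping sum shows that the new $F$ is a map. Splicing commutes with restriction to a fixed value of another coordinate. It also commutes with tensoring by a complex or map in other directions.

\subsection{The higher operations}

Orient the $2k$ ends alternately. For each crossingless matching $a$, put one mark on each strand and fix an order of the strands. Let $\bar ab$ be the marked curve obtained by gluing the mirror image of $a$ to $b$, and set
\[
\B^\infty(a,b)=q^{-k}A(\bar ab).
\]
With the product given by saddles, this is the arc algebra \cite{kho} of $A$. It is isomorphic to $\B(E^{2k}_*)\otimes\K$; compare \cite{naot}. Indeed, the latter is the arc algebra of $\K[G][X]/(X^2+GX)$, modulo the dot on the based circle. Substituting $x=X+G/2$ and $c=G^2/4$ turns this Frobenius algebra into $A\otimes_\Lambda\K[G]$, and the basepoint relation becomes $G=2x_*$.

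Given matchings $a_0,\dots,a_n$, consider the curve $\bar a_0a_1\sqcup\dots\sqcup\bar a_{n-1}a_n$. For $0<i<n$, the $i$-th \emph{slot} is the ordered set of $k$ arcs joining the marks of $a_i$ to those of $\bar a_i$. Let $X_p$ be the value of $A$ after performing the first $p_i$ arcs of each slot. Let $\theta_J\nabla_J$ be the value of $d$ on the minor formed by the next arc of each slot in $J$, writing $\theta_i$ for the variable of the arc in slot $i$. This is a grid complex because $d^2=0$.

\begin{definition}
Splice this grid complex in the directions $1,\dots,n-1$, in that order. The coefficient of $\theta_1\cdots\theta_{n-1}$ is the operation
\[
\mu_n:\B^\infty(a_{n-1},a_n)\otimes\dots\otimes\B^\infty(a_0,a_1)\longrightarrow\B^\infty(a_0,a_n).
\]
\end{definition}

For instance, $\mu_2$ is the usual product. The operation $\mu_4$ is a sum of $k^3$ terms, one for each choice of an arc in each slot. Each term performs the earlier saddles, applies $d_3$ to the chosen arcs, and performs the later saddles.

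\begin{proposition}\label{prop:ainf}
The operations $\mu_n$ make $\B^\infty$ a minimal, strictly unital, $q$-filtered $A_\infty$-category over $\Lambda$. They vanish for odd $n$.
\end{proposition}

\begin{proof}
The statements about degrees follow from those for $d$. In the spliced cube, the face $p_i=k$ is the cube of the sequence with $a_i$ omitted. By additivity of $d$, the face $p_i=0$ is the tensor product of the cubes of $(a_0,\dots,a_i)$ and $(a_i,\dots,a_n)$. So every nonzero component of the differential is some $\mu_j$ applied to consecutive inputs. The coefficient of $\theta_1\cdots\theta_{n-1}$ in $\nabla^2=0$ is then the $A_\infty$-relation
\[
\sum_{j,l}(-1)^l\mu_{n-j+1}(C_n,\dots,\mu_j(C_{l+j},\dots,C_{l+1}),C_l,\dots,C_1)=0.
\]

Suppose that the input between slots $i$ and $i+1$ is an identity. It consists of $k$ circles labeled $1$, and the $j$-th of them meets only the $j$-th arcs of these two slots. Both $d_3$ and $d_5$ vanish on connected minors having such a circle as a vertex. Restrict to the subcomplex in which those of the circles that are not yet merged are labeled $1$. There $\nabla$ has the following properties:
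\begin{itemize}
\item no term contains $\theta_i\theta_{i+1}$;
\item where $p_i\ge p_{i+1}$, the only term containing $\theta_i$ is $\theta_i\id$, and the same holds with $i$ and $i+1$ exchanged.
\end{itemize}
These properties survive splicing in any other direction. Indeed, a factor containing $\theta_i$ requires $p_i<p_{i+1}$, and then no later factor can contain $\theta_{i+1}$; the other order is symmetric. They also survive splicing in the directions $i$ and $i+1$ consecutively. Hence $\mu_n$ vanishes on these inputs. If the identity is the first or last input, the only term involving the adjacent slot is $\theta_i\id$, and again $\mu_n$ vanishes for $n\geq3$.
\end{proof}

Delooping extends these operations uniquely to $\Cob(E^{2k}_*)\otimes\K$, by the formula of \cite[Theorem 3.6]{mg}.

\begin{example}
For $k=2$, let $\mathsf S$ be the saddle and $\mathsf D=x-x_*$ the dot. The graph computing $\mu_4(\mathsf S,\mathsf D,\mathsf S,\mathsf D)$ is a square with two pendants at one corner, on opposite sides. By \eqref{eq:small}, only two terms contribute. In both, $d_3$ is applied to a bigon with one pendant and with special trivalent vertex. The two terms have opposite cyclic orders and opposite signs in $\mathsf D$. So $\mu_4(\mathsf S,\mathsf D,\mathsf S,\mathsf D)=\pm(\frac12+\frac12)$, which is the basic disk operation of $\B^\infty_{ds}$.
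\end{example}

\subsection{The extended bracket}

Let $D$ be an oriented tangle diagram. Adjoin to $\B^\infty$ an object $D$ that only receives morphisms. Let $\B^\infty(a,D)$ be the cube of the link diagram $\bar aD$, shifted by $q^{-k}$ and by the usual shifts for $D$, with parity $h$.

Operations with an input $y\in\B^\infty(a_{n-1},D)$ are defined as before, taking $a_n=D$ and splicing only the slots. We include a sign $(-1)^{n|y|}$, as one does for $\mu_1$ in a dg-category. The proof of Proposition~\ref{prop:ainf} gives the $A_\infty$-relations.

Let $X$ be the graded object underlying $\De(D)$, with parity $h$. Delooping identifies the morphisms into $X$ with the morphisms into $D$. Let $u:X\to D$ correspond to $\id_X$. Then $\mu_2(u,-)$ is this identification, up to signs and terms raising $h$.

\begin{definition}
The \emph{extended bracket} is $\br D^\infty=(X,\delta)$, where $\delta=\delta_1+\delta_2+\cdots$ is the unique endomorphism of $X$, with $\delta_j$ raising $h$ by $j$, such that
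\begin{equation}\label{eq:bracket}
\sum_{n\geq0}\mu_{n+1}(u,\delta,\dots,\delta)=0.
\end{equation}
\end{definition}

The part of \eqref{eq:bracket} in $h$-degree $j$ expresses $\delta_j$ in terms of $\delta_1,\dots,\delta_{j-1}$. This way of producing a twisted complex is Fukaya's cyclic element argument \cite{fuk}.

\begin{lemma}
The pair $\br D^\infty$ is a bifiltered twisted complex extending $\De(D)$.
\end{lemma}

\begin{proof}
In $h$-degree $1$, equation \eqref{eq:bracket} says that $\delta_1$ is the differential of $\De(D)$. By induction, $\delta_j$ is odd of $q$-degree $3(j-1)$. Let $Z=\sum_n\mu_n(\delta,\dots,\delta)$. Summing the $A_\infty$-relations for $(u,\delta,\dots,\delta)$ and using \eqref{eq:bracket} gives
\[
\sum\mu(u,\delta,\dots,\delta,Z,\delta,\dots,\delta)=0.
\]
The term of lowest $h$-degree is, up to sign, the delooping isomorphism applied to the lowest term of $Z$. So $Z=0$.
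\end{proof}

\section{Comparison}\label{sec:comp}

Let $k\ge2$. Let $\mathcal K$ be the dg-category of factorizations over $P=\Lambda[x_0,\dots,x_{2k-1}]$ with potential $\sum\pm\mathsf w(x_i)$, the signs being given by the orientations of the ends. Let $R$ be the based boundary ring of \cite{mg}, tensored with $\K$, and let $W$ be its potential. The following is the precise form of the second theorem of the introduction.

\begin{theorem}\label{thm:comp}
There are a $q$-filtered $A_\infty$-functor and a dg-functor
\[
\B^\infty\xrightarrow{\ \mathcal F\ }\mathcal K\xleftarrow{\ \mathcal N\ }MF(R,W),
\]
both inducing isomorphisms on the homology of morphism spaces, with the following properties.
\begin{enumerate}
\item For each matching $a$, the object $\mathcal F(a)$ is homotopy equivalent to the image under $\mathcal N$ of the corresponding object of $\mathcal A(E^{2k}_*,\partial\sigma)$.
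\item For each decorated tangle diagram $D$, the multifactorizations $\mathcal F(\br D^\infty)$ and $\mathcal N(\mathcal M(D))$ are 0-homotopy equivalent, up to an overall parity shift.
\end{enumerate}
\end{theorem}

\begin{corollary}
The twisted complex $\br D^\infty$ depends only on the oriented tangle, up to 1-homotopy equivalence. If $k=2$ and $\mathbf k$ is a field in which $6\neq0$, there is a $q$-filtered $A_\infty$-isomorphism $\B^\infty\otimes\mathbf k\to\B^\infty_{ds}\otimes\mathbf k$ carrying $\br D^\infty$ to $\De^\infty(D)$, up to 0-homotopy equivalence and a parity shift.
\end{corollary}

\begin{proof}
By \cite[Theorem 6.1]{mg}, $\mathcal M(D)$ is a tangle invariant up to 1-homotopy equivalence. The functor $\mathcal F$ induces a quasi-isomorphism on every filtration level of the morphism complexes between twisted complexes, so it reflects 1-homotopy equivalences. This proves invariance up to a parity shift. An odd shift cannot occur: it would force the part of the equivalence preserving $h$ to vanish, whereas $\De(D)$ is not contractible.

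Over a field, $\mathcal F$ factors up to homotopy through a quasi-isomorphism to $\mathcal A(E^4_*,\partial\sigma_0)\otimes\mathbf k$. Compose it with the quasi-isomorphism to $\B^\infty_{ds}\otimes\mathbf k$ from \cite{kwz}. By definition, the latter sends a delooping of $\mathcal M(D)$ to $\De^\infty(D)$; see \cite[Section 5]{mg}. The composite is an isomorphism because both algebras are minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
\emph{Step 1: the functor $\mathcal N$.} Replace each edge variable $X_e$ of \cite{mg} by $x_e=X_e+G/2$. The basepoint relation becomes $G=2x_0$. The edge ring becomes $\K[x_e]/(L_i)$, and each crossing contributes \eqref{eq:crossing}. In particular, $R=\K[x_0,\dots,x_{2k-1}]/(L)$ with $L=\sum\pm x_i$. Identify $R$ with $\K[x_0,\dots,x_{2k-2}]\subset P$. The potential of $\mathcal K$ is then $W+L(w-c)$ for a quadratic form $w$, and we set
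\[
\mathcal N(Y)=K(L,w-c)\otimes_RY.
\]
This is Kn\"orrer's functor \cite{kn}. Since $P=R[L,w-c]$, the endomorphism complex of $K(L,w-c)$ is homotopy equivalent over $R$ to $R\cdot\id$. So $\mathcal N$ induces isomorphisms on homology.

For a marked crossingless tangle $Y$, let $I(Y)$ be the tensor product of the factorizations of its marks. Consider
\[
\widehat{\mathcal M}(D)=\bigotimes_iK(L_i,w_i-c)\otimes N_i,
\]
with one factor for each crossing and auxiliary arc. This is a cube of saddle maps between the factorizations $I(D_v)$ of the resolutions. The decorated diagram is connected and has boundary, so the $L_i$ are linearly independent. Both $\widehat{\mathcal M}(D)$ and $\mathcal N(\mathcal M(D))$ project onto $\mathcal M(D)[c]$ as in Lemma~\ref{lem:quot}. Hence they are 0-homotopy equivalent. For a matching $a$, erasing marks gives $\widehat{\mathcal M}(a)\simeq I(a)$.

\emph{Step 2: morphisms as closed curves.} The dual of $I(y,z)$ is $I(z,y)$ shifted by $q^{-1}\hslash$. Hence
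\begin{equation}\label{eq:hom}
\Hom_P(I(a),I(Y))\cong q^{-k}M(\bar aY)
\end{equation}
up to parity. Shift each $I(Y)$ by the Euler characteristic of its shaded region. A saddle or a birth changes both this number and the number of circles of $\bar aY$ by one, so \eqref{eq:hom} becomes even. For matchings, this is the shift used in $\mathcal A(E^{2k}_*,\partial\sigma)$. We let $\mathcal F(a)$ be the shifted $I(a)$, which gives part 1.

Composition through $I(b)$ identifies the two copies of the boundary variables and applies, for each strand of $b$, an evaluation map
\[
I(y,z)\otimes I(z',y')\longrightarrow\Lambda[y,z,y',z']/(y-y',z-z').
\]
This map is closed, odd, linear in all variables and of degree $-1$. Any such map is given by two constants, its values on the two odd generators, and closedness determines one from the other. The saddle followed by the erasure of its two marks is another such map. Therefore composition through $I(b)$ is a unit $\eta(a,b,Y)$ times the composite of the $k$ saddles of a slot and the $2k$ erasures of their marks.

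We can make all these units equal to $1$. Fix a matching $o$, and normalize \eqref{eq:hom} for $(o,o)$ so that the identity corresponds to $1\otimes\dots\otimes1$. Normalize it for the pairs $(o,D_v)$ so that the edges of the cube become the maps $S_e$. Then rescale it for each $(a,Y)$ so that $\eta(o,a,Y)=1$. Composites of saddles are nonzero on homology, so associativity gives
\[
\eta(a,b,Y)\,\eta(o,a,Y)=\eta(o,a,b)\,\eta(o,b,Y).
\]
Hence $\eta=1$. The same argument shows that the edges of $\Hom_P(I(a),\widehat{\mathcal M}(D))$ are the maps $S_e$ for every $a$.

\emph{Step 3: the functor $\mathcal F$.} Order the marks of $\bar a_0a_1\sqcup\dots\sqcup\bar a_{n-1}a_n$ as they appear in this expression, allowing $a_n=D$. Lengthen each slot by appending the erasures of its marks. The multiplicative chain map $\iota$ of Section~\ref{sec:mf} gives a map from the grid complex built with $(A,d)$ to the one built with $(M,\dd)$. Splice all slots.

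In the source, an erasure acts as the identity and appears in no other term of $d$, so we recover the operations $\mu_n$. In the target, by Step 2, we recover the differential and the composition of $\mathcal K$. Let $\mathcal F_n$ be the coefficient of $\theta_1\cdots\theta_{n-1}$ in the spliced map, with a sign $(-1)^{(n-1)|y|}$ on an input $y$ with target $D$. Since $\iota$ is multiplicative and splicing respects tensor products, every other component is a tensor product of maps $\mathcal F_j$. The equation for a map of grid complexes is therefore the equation for an $A_\infty$-functor. This functor sends the adjoined object $D$ to $\widehat{\mathcal M}(D)$, up to a parity shift. Its first component is a quasi-isomorphism at each resolution, and $q(\mathcal F_n)=3(n-1)$ on $\B^\infty$.

\emph{Step 4: the bracket.} Equation \eqref{eq:bracket} says that $u$ is a closed morphism from $\br D^\infty$ to $D$. Hence
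\[
f=\sum_{n\ge0}\mathcal F_{n+1}(u,\delta,\dots,\delta):\mathcal F(\br D^\infty)\longrightarrow\widehat{\mathcal M}(D)
\]
is a closed filtered morphism. At the resolution $v$, its part preserving $h$ induces the delooping isomorphism on the homology of $\Hom_P(I(a),-)$, for every matching $a$. By Lemma~\ref{lem:quot} and the computation for circles, $I(D_v)$ is homotopy equivalent to a sum of shifted factorizations of matchings. So this part of $f$ is a homotopy equivalence for each $v$. As the filtration is finite, $f$ is a 0-homotopy equivalence. Together with Step 1, this proves part 2.
\end{proof}

\end{document}
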